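\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\renewcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt\medskip}
\newcommand{\K}{\mathcal{K}}
\newcommand{\omni}{\mathcal{E}}
\newcommand{\dev}{\mathfrak{D}}
\newcommand{\jet}{\mathfrak{J}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\jetd}{\mathbbm{d}}
\newcommand{\jd}{\mathbbm{j}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\pe}[1]{(#1)_E}
\newcommand{\cp}[1]{\langle #1\rangle_E}
\newcommand{\kb}[1]{[#1]_{\K}}
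\newcommand{\db}[1]{[#1]_{\dev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}
\title{Exact $E$-Courant Algebroids Are Omni-Lie Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the classification of exact
$E$-Courant algebroids by admissible pairs, due to Chen, Liu and Sheng.
We show that the bracket with a lift of the identity operator of $E$ is a
projection, and that this projection and the anchor form an isomorphism
onto the omni-Lie algebroid. Thus, for $E$ of any rank, the classification
has exactly one class and isotropic splittings always exist. The same
formula yields the automorphism group of the omni-Lie algebroid.
\end{abstract}
\tableofcontents

\section{Introduction}

Courant algebroids \cite{LWX} are the setting for Dirac structures and
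generalized complex geometry. The exact ones were classified by \v{S}evera
\cite{Sev,SW}: an isotropic splitting of the anchor determines a closed
3-form, whose de Rham class is a complete invariant.

Two related notions depend on a vector bundle $E$. The omni-Lie algebroid
$\omni=\dev E\oplus\jet E$ of Chen and Liu \cite{CL}, which extends
Weinstein's omni-Lie algebra \cite{W}, plays the role of $TM\oplus T^*M$.
Its properties were axiomatized by Chen, Liu and Sheng \cite{CLS} under the
name of $E$-Courant algebroids. Their classification theorem
\cite[Theorem 5.4]{CLS} matches the isomorphism classes of exact
$E$-Courant algebroids with the equivalence classes of admissible pairs
$(\omega,\Theta)$, where $\omega$ is a symmetric form and $\Theta$ is a
Leibniz 2-cocycle. The proof takes four steps: one chooses a splitting and
computes the pairing, computes the bracket, changes the splitting, and
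checks the axioms for the converse. When an isotropic splitting exists,
a separate vanishing theorem shows that the algebroid is isomorphic to
$\omni$ \cite[Theorems 3.9 and 4.7]{CLS}. This covers line bundles
(\cite[Proposition 5.6]{CLS}; see also Das \cite{Das}). For
$\mathrm{rank}(E)\geq2$, it is stated in \cite[Section 5]{CLS} that
isotropic splittings need not exist, and the classification continues to be
quoted in terms of admissible pairs \cite[Section 8.2]{CDY}.

In this paper, we replace these steps by one formula. Let $\K$ be an exact
$E$-Courant algebroid and let $\eps$ be any section whose anchor is the
identity operator $\Id$ of $E$. Then
\[
\K\longrightarrow\dev E\oplus\jet E,\qquad
X\longmapsto\rho(X)+\kb{\eps,X},
\]
is an isomorphism onto the omni-Lie algebroid (Theorem \ref{thm:omni}).
Indeed, the invariance of the pairing under $\eps$ says that this map
preserves the pairing, and the Leibniz identity for $\eps$ says that it
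preserves the bracket. Likewise, substituting $\Id$ into the equations of an
admissible pair shows that the pair is trivial (Lemma \ref{lem:pairs}). The
classification follows at once, and each of its two sides has a single
element (Theorem \ref{thm:main}). In particular, isotropic splittings exist
in every rank, which corrects the statement just mentioned. To our knowledge,
this has not been observed before for $\mathrm{rank}(E)\geq 2$.

The use of $\Id$ has well-known antecedents. The de Rham complex of $\dev E$
with coefficients in $E$ is acyclic \cite{Rub}, with contraction by $\Id$ as
a homotopy (see \cite{BVZ}), and this is also the mechanism behind
\cite[Theorem 3.9]{CLS}. Lemma \ref{lem:pairs} rests on Cartan's homotopy
formula in Leibniz cohomology \cite{LP}. Moreover, $\Id$ corresponds to the
Euler vector field of $E^*$, so $\eps$ is analogous to the Euler-like
sections used for normal forms in \cite{BLM,BBLM}. Our contribution is to
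let $\eps$ act on $\K$ itself, before any splitting is chosen. None of these
results is used in the proofs.

Section \ref{sec:def} contains the definitions and the verification that
$\omni$ satisfies them. In Section \ref{sec:exact} we prove the
classification. In Section \ref{sec:aut} we deduce the description of the
automorphism group of $\omni$. Statements in \cite{CLS} are numbered as in
the arXiv version.

\section{$E$-Courant algebroids}\label{sec:def}

Fix a real vector bundle $E\to M$ of positive rank. The sections of its
gauge Lie algebroid $\dev E$ are the linear operators $\fd$ on $\Gamma(E)$
such that $\fd(fu)=f\fd u+(\jd(\fd)f)u$ for some vector field $\jd(\fd)$.
Their bracket $\db{\cdot,\cdot}$ is the commutator. Let $\jet E$ be the
first jet bundle and $\jetd:\Gamma(E)\to\Gamma(\jet E)$ the jet
prolongation. The rule $\cp{\jetd u,\fd}=\fd u$ defines an $E$-valued pairing
of $\jet E$ with $\dev E$, nondegenerate in each argument. Throughout,
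$\fd,\fr,\ft$ denote sections of $\dev E$, and $\mu,\nu$ denote sections of
$\jet E$.

The Lie derivative is defined by
\begin{equation}\label{eq:Lie}
\cp{\Lie_\fd\mu,\fr}=\fd\cp{\mu,\fr}-\cp{\mu,\db{\fd,\fr}}.
\end{equation}
This gives $\Lie_\fd(f\jetd u)=(\jd(\fd)f)\jetd u+f\jetd(\fd u)$. Since
$\jet E$ is spanned by the sections $\jetd u$, the operator $\Lie_\fd$
preserves $\Gamma(\jet E)$, and
\begin{equation}\label{eq:natural}
\Lie_\fd\jetd u=\jetd(\fd u),\qquad
[\Lie_\fd,\Lie_\fr]=\Lie_{\db{\fd,\fr}}.
\end{equation}
The identity operator $\Id\in\Gamma(\dev E)$ satisfies
\begin{equation}\label{eq:one}
\db{\Id,\fd}=0,\qquad \Lie_{\Id}\mu=\mu.
\end{equation}

\begin{defi}{\rm\cite{CLS}}
An $E$-Courant algebroid consists of a vector bundle $\K\to M$, a
nondegenerate symmetric pairing $\pe{\cdot,\cdot}:\K\otimes\K\to E$, a bundle
map $\rho:\K\to\dev E$ (the anchor), and an $\mathbb R$-bilinear bracket on
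$\Gamma(\K)$. For all $X,Y,Z\in\Gamma(\K)$ one requires the Leibniz identity
\[
\kb{X,\kb{Y,Z}}=\kb{\kb{X,Y},Z}+\kb{Y,\kb{X,Z}}
\]
and the following properties:
\begin{description}
\item[\rm(EC-1)] $\rho\kb{X,Y}=\db{\rho X,\rho Y}$;
\item[\rm(EC-2)] $\kb{X,X}=\rho^\star\jetd\pe{X,X}$;
\item[\rm(EC-3)] $\rho(X)\pe{Y,Z}=\pe{\kb{X,Y},Z}+\pe{Y,\kb{X,Z}}$;
\item[\rm(EC-4)] the formula $\pe{\rho^\star\mu,X}=\half\cp{\mu,\rho X}$
defines a bundle map $\rho^\star:\jet E\to\K$;
\item[\rm(EC-5)] $\rho\circ\rho^\star=0$.
\end{description}
We call $\K$ exact if so is the sequence
\begin{equation}\label{eq:seq}
0\longrightarrow\jet E\stackrel{\rho^\star}{\longrightarrow}\K
\stackrel{\rho}{\longrightarrow}\dev E\longrightarrow0.
\end{equation}
\end{defi}

An \emph{isomorphism} of $E$-Courant algebroids is a bundle isomorphism over
the identity of $M$ that preserves anchors, pairings and brackets. By (EC-4)
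it also intertwines the maps $\rho^\star$.

\medskip
$\bullet$ \textbf{Omni-Lie algebroids}
\medskip

The omni-Lie algebroid \cite{CL} is the bundle $\omni=\dev E\oplus\jet E$,
anchored by the first projection, with
\begin{align}
\pe{\fd+\mu,\fr+\nu}&=\half\big(\cp{\mu,\fr}+\cp{\nu,\fd}\big),
\label{eq:pair}\\
\{\fd+\mu,\fr+\nu\}&=\db{\fd,\fr}+\Lie_\fd\nu-\Lie_\fr\mu+\jetd\cp{\mu,\fr}.
\label{eq:bracket}
\end{align}
The next fact is known \cite{CL,CLS}. We prove it to keep the paper
self-contained.

\begin{lem}\label{lem:omni}
$\omni$ is an exact $E$-Courant algebroid.
\end{lem}
\pf Here $\rho^\star$ is the inclusion of $\jet E$, and only (EC-3) and the
Leibniz identity need an argument. For $X=\fd$, Property (EC-3) is
(\ref{eq:Lie}). For $X=\mu$, it holds because
\[
\cp{\{\mu,\fr\},\ft}=\ft\cp{\mu,\fr}-\fr\cp{\mu,\ft}+\cp{\mu,\db{\fr,\ft}}
\]
is skew-symmetric in $\fr$ and $\ft$.

Put $J(X,Y,Z)=\{X,\{Y,Z\}\}-\{\{X,Y\},Z\}-\{Y,\{X,Z\}\}$. By the Jacobi
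identity, (\ref{eq:Lie}) and (\ref{eq:natural}), $\fd$ acts as a derivation
of every operation occurring in (\ref{eq:bracket}), so $J(\fd,Y,Z)=0$. Next,
$J$ is skew-symmetric in $X$ and $Y$, because
$\{X,Y\}+\{Y,X\}=2\jetd\pe{X,Y}$ and $\{\jetd u,Z\}=0$ by
(\ref{eq:natural}). Finally, $J(\mu,\nu,Z)=0$ since $\Gamma(\jet E)$ is an
abelian ideal. \qed

\section{Exact $E$-Courant algebroids}\label{sec:exact}

Let $\K$ be exact. We identify $\jet E$ with $\ker\rho$ by means of
$\rho^\star$. Since $\rho$ is a surjective bundle map, $\Id$ lifts to a
section of $\K$.

\begin{thm}\label{thm:omni}
Let $\K$ be an exact $E$-Courant algebroid and let $\eps\in\Gamma(\K)$
satisfy $\rho(\eps)=\Id$. Then
\[
\Psi_\eps(X)=\rho(X)+\kb{\eps,X}
\]
defines an isomorphism $\Psi_\eps:\K\to\omni$ of $E$-Courant algebroids.
\end{thm}
\pf We start with the usual computation of brackets with $\ker\rho$ (as in
the proof of \cite[Theorem 5.4]{CLS}). By (EC-3), (EC-4) and (EC-1),
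\[
2\pe{\kb{X,\mu},Y}=\rho(X)\cp{\mu,\rho Y}-\cp{\mu,\db{\rho X,\rho Y}}
=2\pe{\Lie_{\rho X}\mu,Y}.
\]
Nondegeneracy and the polarized form of (EC-2) give, respectively,
\begin{equation}\label{eq:mixed}
\kb{X,\mu}=\Lie_{\rho X}\mu,\qquad
\kb{\mu,X}=-\Lie_{\rho X}\mu+\jetd\cp{\mu,\rho X}.
\end{equation}

Put $P=\kb{\eps,\cdot\,}$. By (\ref{eq:one}), we have
$\rho(PX)=\db{\Id,\rho X}=0$ and $P\mu=\Lie_\Id\mu=\mu$. So $P$ is a
projection onto $\Gamma(\jet E)$. Property (EC-3) for $\eps$ reads
\begin{equation}\label{eq:P}
\pe{X,Y}=\pe{PX,Y}+\pe{X,PY}.
\end{equation}
Hence $\pe{PX,Y}$ is $C^\infty(M)$-linear in $X$, and $P$ is a bundle map.
By the exactness of (\ref{eq:seq}), $\Psi_\eps=\rho+P$ is a bundle
isomorphism, and it clearly preserves the anchor.

By (EC-4), the right-hand side of (\ref{eq:P}) is
$\half(\cp{PX,\rho Y}+\cp{PY,\rho X})$. Thus $\Psi_\eps$ preserves the
pairing. By the Leibniz identity for $\eps$ and (\ref{eq:mixed}),
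\[
P\kb{X,Y}=\kb{X,PY}+\kb{PX,Y}
=\Lie_{\rho X}PY-\Lie_{\rho Y}PX+\jetd\cp{PX,\rho Y}.
\]
Together with (EC-1), this says that $\Psi_\eps$ preserves the bracket. \qed

\begin{cor}\label{cor:split}
Every exact $E$-Courant algebroid has an isotropic splitting whose image is
closed under the bracket, namely the splitting with image
$\ker\kb{\eps,\cdot\,}=\Psi_\eps^{-1}(\dev E)$.
\end{cor}

We turn to admissible pairs. Let $\omega:\dev E\otimes\dev E\to E$ be a
symmetric bundle map and
$\Theta:\Gamma(\dev E)\times\Gamma(\dev E)\to\Gamma(\jet E)$ an
$\mathbb R$-bilinear map. We write $\omni_{\omega,\Theta}$ for the bundle
$\dev E\oplus\jet E$ with the anchor of $\omni$ and with the pairing and
bracket
\[
\pe{\fd+\mu,\fr+\nu}+\omega(\fd,\fr),\qquad
\{\fd+\mu,\fr+\nu\}+\Theta(\fd,\fr).
\]
For a bundle map $b:\dev E\to\jet E$, set
\begin{align*}
\omega_b(\fd,\fr)&=\half\big(\cp{b\fd,\fr}+\cp{b\fr,\fd}\big),\\
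\partial b(\fd,\fr)&=\Lie_\fd(b\fr)-\Lie_\fr(b\fd)+\jetd\cp{b\fd,\fr}
-b\db{\fd,\fr}.
\end{align*}

\begin{defi}\label{def:adm}{\rm\cite{CLS}}
The pair $(\omega,\Theta)$ is admissible if, for all $\fd,\fr,\ft$,
\begin{itemize}
\item[\rm1)] $\Theta$ is a Leibniz 2-cocycle, that is,
\begin{multline*}
\Lie_\fd\Theta(\fr,\ft)-\Lie_\fr\Theta(\fd,\ft)+\Lie_\ft\Theta(\fd,\fr)
-\jetd\cp{\Theta(\fd,\fr),\ft}\\
+\Theta(\fd,\db{\fr,\ft})-\Theta(\fr,\db{\fd,\ft})
-\Theta(\db{\fd,\fr},\ft)=0;
\end{multline*}
\item[\rm2)] $\Theta(\fd,\fd)=\jetd\,\omega(\fd,\fd)$;
\item[\rm3)] $\fd\,\omega(\fr,\fr)=\cp{\Theta(\fd,\fr),\fr}
+2\omega(\db{\fd,\fr},\fr)$.
\end{itemize}
Two admissible pairs are equivalent if their difference is
$(\omega_b,\partial b)$ for some bundle map $b$.
\end{defi}

\begin{lem}\label{lem:pairs}
The admissible pairs are exactly the pairs $(\omega_b,\partial b)$. Each
$\omni_{\omega_b,\partial b}$ is an exact $E$-Courant algebroid, and
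$e^b(\fd+\mu)=\fd+\mu+b\fd$ is an isomorphism from it to $\omni$.
\end{lem}
\pf Let $(\omega,\Theta)$ be admissible and put $b=\Theta(\Id,\cdot\,)$.
Setting $\fd=\Id$ in 3) gives $\omega(\fr,\fr)=\cp{b\fr,\fr}$, and so
$\cp{b\fr,\ft}=2\omega(\fr,\ft)-\cp{b\ft,\fr}$. The right-hand side is
$C^\infty(M)$-linear in $\fr$. Hence $b$ is a bundle map and
$\omega=\omega_b$. Setting $\fd=\Id$ in 1) and using (\ref{eq:one}) gives
$\Theta(\fr,\ft)=\partial b(\fr,\ft)$.

Conversely, let $b$ be any bundle map. For $X=\fd+\mu$ and $Y=\fr+\nu$,
formulas (\ref{eq:pair}) and (\ref{eq:bracket}) give
\[
\pe{e^bX,e^bY}=\pe{X,Y}+\omega_b(\fd,\fr),\qquad
\{e^bX,e^bY\}=e^b\big(\{X,Y\}+\partial b(\fd,\fr)\big).
\]
So $\omni_{\omega_b,\partial b}$ is the pullback of $\omni$ by $e^b$, and it
is an exact $E$-Courant algebroid by Lemma \ref{lem:omni}. Its Leibniz
identity, (EC-2) and (EC-3), evaluated on sections of $\dev E$, give 1), 2)
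and 3). \qed

The first part of the following statement is \cite[Theorem 5.4]{CLS}.

\begin{thm}\label{thm:main}
The assignment $(\omega,\Theta)\mapsto\omni_{\omega,\Theta}$ induces a
bijection from equivalence classes of admissible pairs to isomorphism
classes of exact $E$-Courant algebroids. In detail:
\begin{itemize}
\item[\rm(1)] every exact $E$-Courant algebroid $\K$ can be identified with
$\omni_{\omega,\Theta}$ for some admissible pair;
\item[\rm(2)] for every admissible pair, $\omni_{\omega,\Theta}$ is an exact
$E$-Courant algebroid;
\item[\rm(3)] two such algebroids are isomorphic if and only if their pairs
are equivalent.
\end{itemize}
Moreover, there is exactly one class on each side. In {\rm(1)} one may take
the pair $(0,0)$, or one may use the identification
$\K\cong\dev E\oplus\jet E$ given by any splitting of {\rm(\ref{eq:seq})}.
\end{thm}
\pf Theorem \ref{thm:omni} gives (1) with the pair $(0,0)$, and Lemma
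\ref{lem:pairs} gives (2). By the same lemma, any two of the algebroids in
(2) are isomorphic, and any two admissible pairs are equivalent because
$(\omega_b,\partial b)$ is linear in $b$. This proves (3) and the uniqueness
of the class. Finally, if $s:\dev E\to\K$ is a splitting and $b=P\circ s$,
then $\Psi_\eps(s\fd+\mu)=e^b(\fd+\mu)$. So $s$ identifies $\K$ with
$\omni_{\omega_b,\partial b}$. \qed

\begin{rmk}\label{rmk:conv}{\rm
In \cite{CLS}, $\Theta$ is required to be a bundle map. Condition 2) applied
to $f\fd$ then gives $\mathrm{d}(f^2)\otimes\omega(\fd,\fd)=0$, which forces
$\omega=0$ when $\dim M>0$. This is why we allow $\Theta$ to be merely
$\mathbb R$-bilinear: non-isotropic splittings need it. The bijection and
statements (1)--(3) hold for the narrower definition as well, with the same
proof, since that class of pairs is contained in ours and contains $(0,0)$.
Also, as there is only one class, nothing changes if isomorphisms are allowed
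to cover automorphisms of $E$.}
\end{rmk}

\section{Automorphisms of omni-Lie algebroids}\label{sec:aut}

Theorem \ref{thm:omni} accounts for all isomorphisms onto $\omni$.

\begin{pro}\label{pro:all}
Let $\K$ be exact. Then $\eps\mapsto\Psi_\eps$ is a bijection from the set of
sections with $\rho(\eps)=\Id$ and $\pe{\eps,\eps}=0$ to the set of
isomorphisms $\K\to\omni$.
\end{pro}
\pf For such a section, (EC-2) gives $\Psi_\eps(\eps)=\Id$, so the map is
injective. Given an isomorphism $F$, the section $\eps=F^{-1}(\Id)$ satisfies
both conditions. Since $\{\Id,\fd+\mu\}=\mu$ and $F$ is the identity on
$\jet E$, we get
\[
F(X)=\rho(X)+\{\Id,F(X)\}=\rho(X)+F\kb{\eps,X}=\Psi_\eps(X).
\]
So the map is surjective. \qed

Following \cite[Definition 4.1]{CLS}, let $\Aut(\omni)$ be the group of pairs
$(F,\Phi)$ of bundle automorphisms of $\omni$ and $E$, over a common
diffeomorphism of $M$, such that $F$ preserves the bracket,
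$\pe{FX,FY}=\Phi\pe{X,Y}$ and $\rho\circ F=\Ad_\Phi\circ\rho$. Here
$\Ad_\Phi\fd=\Phi\circ\fd\circ\Phi^{-1}$. We recover
\cite[Theorem 4.4 and Corollary 4.5]{CLS}.

\begin{cor}
$\Aut(\omni)\cong\Aut(E)\ltimes\Gamma(\Hom(TM,E))$, where $\Aut(E)$ acts by
push-forward. A section $\eta$ of $\Hom(TM,E)\subset\jet E$ acts on $\omni$
as $e^b$ with $b\fd=\{\eta,\fd\}$.
\end{cor}
\pf Each $\Phi\in\Aut(E)$ pushes forward derivations and jets, and so
induces an automorphism $\Phi_*$ of $\omni$. This splits the homomorphism
$(F,\Phi)\mapsto\Phi$. By Proposition \ref{pro:all}, the kernel of this
homomorphism is parametrized by the sections $\eps=\Id+\eta$ with
$\cp{\eta,\Id}=0$. As $\cp{\cdot,\Id}$ is the projection $\jet E\to E$, this
condition means $\eta\in\Gamma(\Hom(TM,E))$. We have
\[
\Psi_{\Id+\eta}(\fd+\mu)=\fd+\mu+\{\eta,\fd\},
\]
so composition corresponds to addition of the sections $\eta$. Finally,
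$\Phi_*\Id=\Id$ gives
$\Phi_*\Psi_{\Id+\eta}\Phi_*^{-1}=\Psi_{\Id+\Phi_*\eta}$. \qed

\end{document}
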